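\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\hP}{\hat P}
\newcommand{\qhyp}[5]{{}_{#1}\varphi_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Addition formula by separation of variables]
{Addition formula for big $q$-Legendre polynomials\\
by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of Koelink's addition formula for the big
$q$-Legendre polynomials. Their $q$-difference operator is written as a double
commutator with the shift operators of the Al-Salam--Carlitz polynomials. This
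gives a first order recurrence, whose solution is the little $q$-Jacobi factor
in the formula. The dual $q$-Krawtchouk factor is a Taylor coefficient of the
big $q$-Legendre polynomial. Quantum groups, spectral theory and series
transformations are not used.
\end{abstract}

\maketitle

\section{Introduction}

Several addition formulas for $q$-analogues of the Legendre polynomials were
discovered on the quantum $SU(2)$ group; see Koelink [9, \S1] for a survey. One
of them is Koelink's formula [7, theorem~4.3] for the big $q$-Legendre
polynomials. It expands a big $q$-Legendre polynomial times an
Al-Salam--Carlitz polynomial in Al-Salam--Carlitz polynomials, and each
coefficient factors into a little $q$-Jacobi polynomial and a dual
$q$-Krawtchouk polynomial. Here we prove this formula, in its full generality,
by comparing coefficients of polynomials.

The proof in [7] has three ingredients: the explicit matrix elements of the
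irreducible corepresentations of the quantum group, a limit case of
Koornwinder's theorem [11, theorem~5.2] on spherical elements, and the
eigenvectors of a Jacobi operator on $\ell^2(\Zp)$. Koelink [8], [9] later
obtained addition formulas for Askey--Wilson polynomials which have the formula
of [7] as a limit case. Their proofs use the same eigenvectors, together with
generalised matrix elements on the quantum group. Analytic proofs are known for
related formulas. Rahman [14] derived Koornwinder's addition formula [10] for
the little $q$-Legendre polynomials from summation and transformation formulas.
Rahman and Verma [16] and Koornwinder [12] treated the continuous
$q$-ultraspherical polynomials; see also Rahman and Tariq [15] for
$q$-Legendre-type functions. In the method of [16] and [12] the expansion
coefficient is first written as a double sum, which is then factorised by a
product formula of Bateman type, cf. [12, \S2].

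Our model is the classical argument by separation of variables for Laplace's
addition formula; see Askey [2, Lecture~4] for background on that formula.
Expand the Legendre polynomial $P_l$ as
\[
P_l(\cos\theta\cos\psi+\sin\theta\sin\psi\cos\phi)
=\sum_{m=-l}^{l}a_m(\theta,\psi)\,e^{im\phi}.
\tag{1.1}
\]
As a function of $(\theta,\phi)$ the left hand side is an eigenfunction of the
Laplacian on the sphere. So $a_m$ satisfies an ordinary differential equation
in $\theta$, which determines it up to a factor depending on $\psi$. This
factor is read off from the lowest order term at $\theta=0$, and it is
essentially the $|m|$-th Taylor coefficient of $P_l$ at $\cos\psi$.

In the $q$-case we consider the matrix of multiplication by the big
$q$-Legendre polynomial in the basis of Al-Salam--Carlitz polynomials. Its
$m$-th diagonal replaces $a_m$, and $q^p$ replaces $\sin^2(\theta/2)$, where
$p$ is the column index. The role of the Laplacian is taken by a double
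commutator (lemma~3.1), which acts on each diagonal separately. The
coefficients therefore appear in factorised form, and no double sum has to be
evaluated. The only inputs are the standard relations recalled in \S2, each of
which concerns a single family of polynomials.

Some of the ingredients are known from other work. The shift operators of the
Al-Salam--Carlitz polynomials are, up to normalisation, the $q$-oscillator
operators of Askey and Suslov [3]. Double commutators serve as Laplacians on
matrix algebras, for instance on Madore's fuzzy sphere [13]. Lemma~3.2 is
equivalent to Koelink's observation in [8], made there by two series
transformations, that a big $q$-ultraspherical polynomial at zero is a dual
$q$-Krawtchouk polynomial. The contribution of this paper is lemma~3.1 and its
use in proposition~4.1; we know of no earlier proof along these lines.

Section~2 lists the polynomials and their standard relations. Section~3
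contains two lemmas on the big $q$-Legendre operator. The addition formula and
the corresponding product formula are derived in \S4.

\section{Preliminaries on $q$-orthogonal polynomials}

We fix $0<q<1$, $c,d>0$ and $l\in\Zp=\{0,1,2,\dots\}$, and we write
$q$-shifted factorials and basic hypergeometric series as in [5]. The
polynomials are normalised as in [7]. Put
\[
\sigma(x)=(x-c)(x+d).
\]

The big $q$-Legendre polynomial is
\[
P_l(x;1,1,c,d;q)=\qhyp32{q^{-l},\,q^{l+1},\,qx/c}{q,\,-qd/c}{q,q}.
\tag{2.1}
\]
It is an eigenfunction of the operator
\[
(Lf)(x)=\frac{q^{-1}\sigma(qx)\bigl(f(qx)-f(x)\bigr)
+\sigma(x)\bigl(f(x/q)-f(x)\bigr)}{x^2}
\tag{2.2}
\]
for the eigenvalue $\lambda_l=q^{-l}+q^{l+1}-1-q$. This is the $q$-difference
equation of [6, \S14.5], with argument $qx/c$ and parameters $1,1,-d/c$.

The monic Al-Salam--Carlitz polynomials [1] are
\[
U_n(x)=\hP_n(x;0,0,c,d;q)
=d^nq^{\frac12n(n-1)}\,\qhyp21{q^{-n},\,c/x}{0}{q,-\frac{qx}{d}},
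\tag{2.3}
\]
and we put $U_n=0$ for $n<0$. In the notation of [6, \S14.24] we have
$U_n(x)=c^nU_n^{(-d/c)}(x/c;q)$. Define operators on $\C[x]$ by
\[
(Dg)(x)=\frac{g(x)-g(qx)}{x},\qquad
(Eg)(x)=\frac{\sigma(x)g(x/q)+cd\,g(x)}{x}.
\]
For $n\in\Zp$ the recurrence relation and the forward and backward shift
relations of [6, \S14.24] read
\begin{gather*}
xU_n=U_{n+1}+(c-d)q^nU_n+cd\,q^{n-1}(1-q^n)U_{n-1},
\tag{2.4}\\
DU_n=(1-q^n)U_{n-1},\qquad EU_n=q^{-n}U_{n+1}.
\tag{2.5}
\end{gather*}
By (2.4) and the algebraic form of Favard's theorem [4, Ch.~I, \S4], the linear
functional $\mu$ on $\C[x]$ with $\mu(U_n)=\delta_{n,0}$ satisfies
\[
\mu(U_nU_k)=\delta_{n,k}\,h_n,\qquad
h_n=(cd)^nq^{\frac12n(n-1)}(q;q)_n.
\tag{2.6}
\]

For the little $q$-Jacobi polynomials we need only the definition
\[
p_n(z;a,b;q)=\qhyp21{q^{-n},\,abq^{n+1}}{aq}{q,qz}.
\tag{2.7}
\]

Finally, the dual $q$-Krawtchouk polynomials in the variable
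$u=q^{-x}-s^{-1}q^{x-N}$ are
\[
R_n(u;s,N;q)=\qhyp32{q^{-n},\,q^{-x},\,-s^{-1}q^{x-N}}{q^{-N},\,0}{q,q},
\qquad 0\le n\le N.
\tag{2.8}
\]
With $R_{-1}=0$ and $R_0=1$, their recurrence relation [6, \S14.17] for
$0\le n<N$ is
\[
uR_n=(1-q^{n-N})R_{n+1}+(1-s^{-1})q^{n-N}R_n-s^{-1}q^{-N}(1-q^n)R_{n-1}.
\]
From now on $R_n$ denotes the value
$R_n(q^{-l}-\frac dc q^{-l};\frac cd,2l;q)$. After multiplication by
$q^{2l-n}$ the recurrence becomes, for $0\le n<l$,
\[
(1-q^{2l-n})R_{n+1}
=\Bigl(1-\frac dc\Bigr)(1-q^{l-n})R_n-\frac dc\,q^{-n}(1-q^n)R_{n-1}.
\tag{2.9}
\]

\section{Results on the big $q$-Legendre operator}

We first express $L$ through $D$ and $E$. For a polynomial $f$ let $M_f$ be the
operator of multiplication by $f$ on $\C[x]$, and let $[D,M_f]=DM_f-M_fD$.

\begin{lemma}%3.1
For every polynomial $f$,
\[
M_{Lf}=q^{-1}E\,[D,M_f]-[D,M_f]\,E.
\tag{3.1}
\]
\end{lemma}

\begin{proof}
Put $v=Df$. For any polynomial $g$ we have $([D,M_f]g)(x)=v(x)g(qx)$. Hence
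\begin{align*}
\bigl(q^{-1}E\,[D,M_f]\,g\bigr)(x)
&=\frac{\sigma(x)v(x/q)g(x)+cd\,v(x)g(qx)}{qx},\\
\bigl([D,M_f]\,E\,g\bigr)(x)
&=\frac{\sigma(qx)v(x)g(x)+cd\,v(x)g(qx)}{qx}.
\end{align*}
On subtraction the terms with $g(qx)$ cancel. What remains is $g(x)$ times
$\bigl(\sigma(x)v(x/q)-\sigma(qx)v(x)\bigr)/(qx)$, and this is $(Lf)(x)$ by
(2.2).
\end{proof}

Next we expand the big $q$-Legendre polynomial in powers of $x$. We normalise
it as in the addition formula,
\[
F(x)=(-1)^lq^{-\frac12l(l+1)}\frac{(-qd/c;q)_l}{(q^{l+1};q)_l}\,
P_l(x;1,1,c,d;q)=\sum_{m=0}^lF_m\,x^m .
\tag{3.2}
\]

\begin{lemma}%3.2
For $0\le m\le l$ we have $F_m=\gamma_mR_{l-m}$, where
\[
\gamma_m=\frac{(-1)^mq^{\frac12m(m+1)-lm}}{c^m\,(q;q)_{l-m}(q;q)_m}.
\]
\end{lemma}

\begin{proof}
Write $F_m=\gamma_mr_{l-m}$, and put $F_{l+1}=r_{-1}=0$. The leading
coefficient of (2.1) is $(q/c)^l(q^{l+1};q)_l/(q,-qd/c;q)_l$, so $r_0=1$. By
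(2.2),
\[
Lx^k=\lambda_kx^k-(c-d)q^{-k}(1-q^k)^2x^{k-1}
-cd\,q^{-k}(1-q^k)(1-q^{k-1})x^{k-2}.
\]
For $0\le m<l$ the coefficient of $x^m$ in $LF=\lambda_lF$ therefore gives
\begin{multline*}
q^{-l}(1-q^{l-m})(1-q^{l+m+1})F_m
=-(c-d)q^{-m-1}(1-q^{m+1})^2F_{m+1}\\
-cd\,q^{-m-2}(1-q^{m+1})(1-q^{m+2})F_{m+2}.
\end{multline*}
Divide by $q^{-l}(1-q^{l-m})\gamma_m$ and use
$\gamma_{m+1}/\gamma_m=-q^{m+1-l}(1-q^{l-m})/\bigl(c(1-q^{m+1})\bigr)$. With
$n=l-m-1$ the result is
\[
(1-q^{2l-n})r_{n+1}
=\Bigl(1-\frac dc\Bigr)(1-q^{l-n})r_n-\frac dc\,q^{-n}(1-q^n)r_{n-1}.
\]
This is (2.9), so $r_n=R_n$ for $0\le n\le l$.
\end{proof}

\section{Addition and product formula}

Let $(A_{n,p})_{n,p\in\Zp}$ be the matrix of $M_F$ in the basis
$\{U_n\}_{n\in\Zp}$ of $\C[x]$, so that
\[
F\,U_p=\sum_{n\ge0}A_{n,p}\,U_n.
\tag{4.1}
\]
We determine this matrix one diagonal at a time.

\begin{proposition}%4.1
For $p\in\Zp$ and $0\le m\le l$,
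\[
A_{p+m,p}=F_m\;p_{l-m}(q^p;q^m,q^m;q).
\]
\end{proposition}

\begin{proof}
We first show that $A_{p+m,p}$ is a polynomial in $q^p$ with constant term
$F_m$. Multiplying (2.4) by $x^k$ and using induction on $k$, we get
$x^kU_p=\sum_{j\in\Z}y_{k,j}(q^p)U_{p+j}$ for all $p\in\Zp$, where the
polynomials $y_{k,j}$ are given by $y_{0,j}=\delta_{0,j}$ and
\[
y_{k+1,j}(z)=y_{k,j-1}(qz)+(c-d)z\,y_{k,j}(z)
+cd\,q^{-1}z(1-z)\,y_{k,j+1}(z/q).
\]
(For $p=0$ the last term vanishes, as it does in (2.4).) Setting $z=0$ shows
that $y_{k,j}(0)=\delta_{k,j}$. So the polynomial $y=\sum_kF_k\,y_{k,m}$
satisfies
\[
A_{p+m,p}=y(q^p)\quad(p\in\Zp),\qquad y(0)=F_m.
\tag{4.2}
\]

Since $LF=\lambda_lF$, lemma~3.1 gives
\[
\lambda_lM_F=q^{-1}EDM_F+M_FDE-q^{-1}EM_FD-DM_FE.
\]
Apply both sides to $U_p$ and take the coefficient of $U_n$, where $n,p\ge1$.
By (2.5), term by term,
\begin{multline*}
\lambda_lA_{n,p}=(q^{-n}-1)A_{n,p}+(q^{-p}-q)A_{n,p}\\
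-q^{-n}(1-q^p)A_{n-1,p-1}-q^{-p}(1-q^{n+1})A_{n+1,p+1}.
\end{multline*}
All entries in this relation lie on one diagonal. Put $n=p+m$, multiply by
$z=q^p$ and use (4.2) to find
\[
(q^{-l}+q^{l+1})z\,y(z)
=(1+q^{-m})y(z)-q^{-m}(1-z)y(z/q)-(1-q^{m+1}z)y(qz).
\tag{4.3}
\]
This holds for infinitely many $z$, so it is an identity of polynomials. Write
$y(z)=\sum_k\eta_kz^k$. The coefficient of $z^{k+1}$ in (4.3) gives
\[
(1-q^{k+1})(1-q^{m+1+k})\,\eta_{k+1}
=q\,(1-q^{m-l+k})(1-q^{l+m+1+k})\,\eta_k .
\tag{4.4}
\]
As $\eta_0=F_m$, we conclude from (2.7) that
\[
y(z)=F_m\;\qhyp21{q^{m-l},\,q^{l+m+1}}{q^{m+1}}{q,qz}
=F_m\;p_{l-m}(z;q^m,q^m;q).\qedhere
\]
\end{proof}

The other half of the matrix follows by symmetry, because (2.6) and (4.1) give
\[
h_nA_{n,p}=\mu(F\,U_pU_n)=h_pA_{p,n}.
\tag{4.5}
\]
This brings us to the addition formula.

\begin{theorem}[{Koelink [7, theorem~4.3]}]%4.2
Let $0<q<1$, $c,d>0$, $p,l\in\Zp$ and $x\in\C$. The polynomials
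\textup{(2.1)}, \textup{(2.3)}, \textup{(2.7)} and \textup{(2.8)} satisfy
\[
\begin{aligned}
&(-1)^lq^{-\frac12l(l+1)}\frac{(-qd/c;q)_l}{(q^{l+1};q)_l}\,
P_l(x;1,1,c,d;q)\,\hP_p(x;0,0,c,d;q)\\
&\quad=\frac{1}{(q;q)_l}\,
R_l\bigl(q^{-l}-\tfrac dcq^{-l};\tfrac cd,2l;q\bigr)\,
p_l(q^p;1,1;q)\,\hP_p(x;0,0,c,d;q)\\
&\qquad+\sum_{m=1}^l(-1)^m
\frac{d^mq^{m(p-l)}(q^p;q^{-1})_m}{(q;q)_{l-m}(q;q)_m}\,
R_{l-m}\bigl(q^{-l}-\tfrac dcq^{-l};\tfrac cd,2l;q\bigr)\\
&\qquad\qquad\qquad\times
p_{l-m}(q^{p-m};q^m,q^m;q)\,\hP_{p-m}(x;0,0,c,d;q)\\
&\qquad+\sum_{m=1}^l(-1)^m
\frac{q^{\frac12m(m+1)-lm}}{c^m(q;q)_{l-m}(q;q)_m}\,
R_{l-m}\bigl(q^{-l}-\tfrac dcq^{-l};\tfrac cd,2l;q\bigr)\\
&\qquad\qquad\qquad\times
p_{l-m}(q^p;q^m,q^m;q)\,\hP_{p+m}(x;0,0,c,d;q).
\end{aligned}
\tag{4.6}
\]
\end{theorem}

\begin{proof}
The left hand side is $FU_p$, so we compare the right hand side with (4.1).
Since $F$ has degree $l$, we have $A_{n,p}=0$ for $n>p+l$, and by (4.5) also
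for $n<p-l$. Proposition~4.1 and lemma~3.2 give
\[
A_{p+m,p}=\gamma_mR_{l-m}\,p_{l-m}(q^p;q^m,q^m;q),\qquad 0\le m\le l.
\tag{4.7}
\]
This accounts for the first term and for the last sum in (4.6). For
$1\le m\le\min(l,p)$ we obtain from (4.5) and (4.7)
\[
A_{p-m,p}=\frac{h_p}{h_{p-m}}\,A_{p,p-m}
=\frac{h_p}{h_{p-m}}\,\gamma_mR_{l-m}\,p_{l-m}(q^{p-m};q^m,q^m;q).
\]
Here $h_p/h_{p-m}=(cd)^mq^{mp-\frac12m(m+1)}(q^p;q^{-1})_m$, so that
\[
\frac{h_p}{h_{p-m}}\,\gamma_m
=(-1)^m\frac{d^mq^{m(p-l)}(q^p;q^{-1})_m}{(q;q)_{l-m}(q;q)_m}.
\]
This gives the terms with $m\le p$ of the remaining sum. Its terms with $m>p$
vanish, since then $(q^p;q^{-1})_m=0$.
\end{proof}

\begin{remark}
Divide (4.4) by $(1-q)^2$ and let $q\uparrow1$. The result is the recurrence
for the coefficients of ${}_2F_1(m-l,l+m+1;m+1;z)$. For $z=\sin^2(\theta/2)$
this is the ultraspherical polynomial occurring in the coefficient $a_m$ of
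(1.1). The limit of (4.6) itself is carried out in [7, \S5].
\end{remark}

The functional $\mu$ is the $q$-integral over $[-d,c]$ with weight
$(qx/c,-qx/d;q)_\infty$, divided by the total mass
$K=(1-q)c\,(q,-d/c,-qc/d;q)_\infty$, cf. [1], [6, \S14.24]. So (4.5) and (4.7)
also give the product formula [7, corollary~4.4].

\begin{corollary}%4.3
For $p\in\Zp$ and $0\le m\le l$, with $F$ as in \textup{(3.2)},
\[
R_{l-m}\,p_{l-m}(q^p;q^m,q^m;q)
=\frac{1}{K\gamma_mh_{p+m}}
\int_{-d}^{c}\bigl(F\,U_pU_{p+m}\bigr)(x)\,(qx/c,-qx/d;q)_\infty\,d_qx .
\]
\end{corollary}

\end{document}
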